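\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\ul}{{\rm ul}}

\begin{document}

\title{A short proof of the solvability conditions for\\
an inhomogeneous fractional semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hisa, Ishige and Takahashi determined how singular the inhomogeneous term of a fractional
semilinear heat equation can be if the Cauchy problem is to have a solution.
We give elementary proofs of their theorems, including the critical case.
The necessary conditions come from one explicit test function,
and the sufficient conditions from supersolutions that do not depend on time.
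\end{abstract}

\noindent{\it MSC:} 35A01; 35K58; 35R11\\
{\it Keywords:} Semilinear heat equation; Fractional Laplacian; Inhomogeneous term

\section{Introduction}
We consider nonnegative solutions to the Cauchy problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=u^p+\mu,\quad && x\in\R^N,\ t>0,\\
&u(0)=0 && \mbox{in }\R^N.
\end{aligned}
\right.
\end{equation}
Throughout, $N\ge1$, $0<\theta\le2$ and $p>1$, and $\mu$ is a nonnegative Radon measure
or a nonnegative measurable function in $\R^N$. We write
$$
L:=(-\Delta)^{\frac\theta2},\qquad q:=\frac{p}{p-1},\qquad
\ell(r):=\log\Bigl(e+\frac1r\Bigr),\qquad B_r:=B(0,r),
$$
where $B(z,r)$ is the open ball with center $z$ and radius $r$.
The critical exponent is $p_*:=N/(N-\theta)$ if $\theta<N$, and $p_*:=\infty$ otherwise.
The cases $p<p_*$, $p=p_*$ and $p>p_*$ are the cases
$\theta q>N$, $\theta q=N$ and $\theta q<N$, respectively.

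We first review earlier work. The role of $p_*$ in global solvability was found by Zhang~\cite{Z}
for $\theta=2$; see also \cite{BLZ,KK} and, for recent developments, \cite{KM}.
Hisa, Ishige and Takahashi~\cite{HIT} proved that, for $p\ge p_*$, the borderline singularity of $\mu$ is
\begin{equation}\label{F}
F(x):=
\begin{cases}
|x|^{-\theta q} & \mbox{if } p>p_*,\\
|x|^{-N}\ell(|x|)^{-q} & \mbox{if } p=p_*.
\end{cases}
\end{equation}
Two parts of their proof are long.
\begin{itemize}
\item[(a)] For the critical necessary condition, the test function solves a fractional Poisson equation
in a ball. Its use requires the Green function of the ball, H\"older regularity up to the boundary
and a mollification argument. Hisa~\cite{H} later extended this construction to singular initial data.
\item[(b)] For existence when $\mu\le\gamma F+C_0$, the supersolutions are weighted space-time potentials.
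They are estimated, over three sections, with the help of a three-point inequality for the heat kernel.
\end{itemize}
Existence has since been studied in Lorentz--Morrey spaces by Oka~\cite{O},
and by interpolation in Zygmund-type spaces by Ishige, Kawakami and Takada~\cite{IKT}.
Those works aim at wider classes of data. Our aim is to prove all four theorems of \cite{HIT},
at full strength, without the tools in (a) and (b) and without such spaces.

The notion of solution is that of \cite{HIT}.
\begin{definition}\label{Def}
For $0<T\le\infty$, a solution to \eqref{P} in $\R^N\times[0,T)$ is a measurable function $u\ge0$ such that,
for each $\varphi\in C_0^\infty(\R^N\times[0,T))$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^N}u\,(-\partial_t+L)\varphi\,dx\,dt
=\int_0^T\!\!\int_{\R^N}u^p\varphi\,dx\,dt+\int_0^T\!\!\int_{\R^N}\varphi\,d\mu\,dt,
\end{equation}
the integrals being absolutely convergent.
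\end{definition}
The theorems below are those of \cite{HIT}, with the same numbers. The first gives necessary conditions.
\begin{theorem}\label{T1}
There is $\gamma=\gamma(N,\theta,p)>0$ with the following property.
If \eqref{P} has a solution in $\R^N\times[0,T)$, where $0<T<\infty$,
then for all $z\in\R^N$ and $0<\sigma\le T^{1/\theta}$,
\begin{align}
\label{N1}
\mu(B(z,\sigma))&\le\gamma\sigma^{N-\theta q},\\
\label{N2}
\mu(B(z,\sigma))&\le\gamma\biggl[\log\biggl(e+\frac{T^{1/\theta}}{\sigma}\biggr)\biggr]^{1-\frac N\theta}
\qquad\mbox{if } p=p_*.
\end{align}
\end{theorem}
The other three give sufficient conditions.
\begin{theorem}\label{T2}
For $1<p<p_*$ there is $\gamma=\gamma(N,\theta,p)>0$ such that
\eqref{P} has a solution in $\R^N\times[0,\sigma^\theta)$ whenever $\sigma>0$ and the measure $\mu$ satisfies
$$
\sup_{z\in\R^N}\mu(B(z,\sigma))\le\gamma\sigma^{N-\theta q}.
$$
\end{theorem}
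\begin{theorem}\label{T3}
For $p>p_*$ and $N/(\theta q)<r<\infty$ there is $\gamma=\gamma(N,\theta,p,r)>0$ such that
\eqref{P} has a solution in $\R^N\times[0,\sigma^\theta)$ whenever $\sigma>0$ and the function $\mu$ satisfies
$$
\sup_{z\in\R^N}\|\mu\|_{L^r(B(z,\sigma))}\le\gamma\sigma^{\frac Nr-\theta q}.
$$
\end{theorem}
\begin{theorem}\label{T4}
For $p\ge p_*$ there is $\gamma=\gamma(N,\theta,p)>0$ such that
\eqref{P} has a local-in-time solution whenever
$$
0\le\mu\le\gamma F+C_0\quad\mbox{a.e. in }\R^N
$$
for some $C_0\ge0$. If moreover $p>p_*$ and $C_0=0$, then it has a global-in-time solution.
\end{theorem}
The corollaries in \cite{HIT} follow at once. Assertion (1) below shows that Theorem~\ref{T4} is sharp.
\begin{corollary}\label{Cor}
The following hold for a sufficiently large $\Gamma=\Gamma(N,\theta,p)$.
\begin{itemize}
\item[{\rm(1)}] If $p\ge p_*$ and $\mu\ge\Gamma F$ near the origin, there is no local-in-time solution.
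\item[{\rm(2)}] If $p\le p_*$ and $\mu\not\equiv0$, or if $p>p_*$ and $\mu\ge\Gamma F$ outside some ball,
there is no global-in-time solution.
\item[{\rm(3)}] A positive multiple of the Dirac measure admits a local-in-time solution exactly when $p<p_*$.
\end{itemize}
\end{corollary}

Let us describe the two ideas of the proof and their sources.
For Theorem~\ref{T1} we use the test function method \cite{BP,KK,MP}, as \cite{HIT} does.
Our test function is an average of the dilations $\phi(x/r)$ of one cutoff with respect to $dr/r$.
Only an upper bound on its fractional Laplacian is needed, and $L\phi\le0$ outside the support of $\phi$.
The nonlocal tails can therefore be discarded, and one computation covers all $\theta$ and $p$.
Logarithmic cutoffs are classical in capacity estimates \cite{AH},
and cutoffs have been averaged over scales in other critical problems \cite{IS,WX}.

For Theorems~\ref{T2}--\ref{T4} we use that $\mu$ does not depend on $t$.
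If the supersolution does not depend on $t$ either, time can be integrated out.
Theorem~\ref{T4} then reduces to the estimate of a single Riesz potential.
Stationary supersolutions are familiar in global existence for $\theta=2$ (see e.g.\ \cite{BLZ}).
Constructing them as multiples of a potential is the standard elliptic method of
Brezis and Cabr\'e~\cite{BC} and Kalton and Verbitsky~\cite{KV},
and for $\theta=2$ the critical profile \eqref{hbound} is that of the singular solutions studied by Aviles~\cite{A}.
What we add is the observation that these devices suffice for the sharp results above.
The main savings are in Theorems~\ref{T1} and \ref{T4}.
The proofs use no result of \cite{HIT}. They quote only the integral formula for $L$
and the basic properties \eqref{G} of the heat kernel.

Section~2 proves Theorem~\ref{T1} and Corollary~\ref{Cor}.
Section~3 gives the supersolution lemma and proves Theorems~\ref{T2} and \ref{T3}.
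Section~4 proves Theorem~\ref{T4}.

\section{Proof of Theorem~\ref{T1}}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$, $\theta$ and $p$
(and on $r$ in Section~3). The characteristic function of $E$ is $\chi_E$.
For $z\in\R^N$ and $0<T<\infty$, the change of variables
\begin{equation}\label{scale}
\tilde u(x,t):=T^{\frac1{p-1}}u(z+T^{\frac1\theta}x,Tt),\qquad
\tilde\mu(E):=T^{q-\frac N\theta}\mu(z+T^{\frac1\theta}E)
\end{equation}
is a bijection between solutions in $\R^N\times[0,T)$ with datum $\mu$
and solutions in $\R^N\times[0,1)$ with datum $\tilde\mu$.

For $0<\theta<2$ and $\phi\in C_0^\infty(\R^N)$ we have (see \cite[Section~3]{DPV})
$$
L\phi(x)=c\int_{\R^N}\frac{2\phi(x)-\phi(x+y)-\phi(x-y)}{|y|^{N+\theta}}\,dy.
$$
This gives the following two facts, which are also clear for $\theta=2$:
\begin{align}
\label{decay}
&|L\phi(x)|\le C_\phi(1+|x|)^{-N-\theta},\\
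\label{min}
&L\phi(x)\le0\quad\mbox{if $\phi$ attains its global minimum at $x$}.
\end{align}
Let $0\le\psi\in C_0^\infty(\R^N)$ and let $m\ge2$ be an integer.
By convexity, the function $\psi^m-m\psi(x)^{m-1}\psi$ attains its minimum at $x$.
So \eqref{min} yields the well-known inequality \cite{CC,Ju}
\begin{equation}\label{convex}
L(\psi^m)\le m\psi^{m-1}L\psi.
\end{equation}

The next lemma provides the test function.
\begin{lemma}\label{Ltest}
For $0<\sigma<R\le4$ there is $\zeta\in C_0^\infty(\R^N)$ with $0\le\zeta\le1$, $\zeta=1$ in $B_\sigma$, and
$$
\max\{\zeta,L\zeta\}\le CH,\qquad\mbox{where}\quad
H(x):=\frac{(\sigma+|x|)^{-\theta}}{\log(R/\sigma)}\,\chi_{B_{2R}}(x).
$$
\end{lemma}
{\bf Proof.}
Fix $\phi\in C_0^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ in $B_1$. Put $\phi_r(x):=\phi(x/r)$ and
$$
\zeta:=\frac1{\log(R/\sigma)}\int_\sigma^R\phi_r\,\frac{dr}r.
$$
Only the last inequality needs proof.
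By \eqref{decay} and \eqref{min}, $L\phi\le C\chi_{B_2}$.
Hence, for $r\le4$, both $\phi_r$ and $L\phi_r=r^{-\theta}(L\phi)(\cdot/r)$ are at most $Cr^{-\theta}\chi_{B_{2r}}$.
If $\sigma\le r\le R$ and $x\in B_{2r}$, then $x\in B_{2R}$ and $3r>\sigma+|x|$. Therefore
$$
\max\{\zeta(x),L\zeta(x)\}
\le\frac{C\chi_{B_{2R}}(x)}{\log(R/\sigma)}\int_{(\sigma+|x|)/3}^\infty r^{-\theta-1}\,dr\le CH(x).
\eqno\Box
$$

\noindent{\bf Proof of Theorem~\ref{T1}.}
By \eqref{scale} we may take $z=0$, $T=1$ and $0<\sigma\le1$.
Let $\sigma<R\le4$ and let $\zeta$ be given by Lemma~\ref{Ltest}.
Fix $\eta\in C_0^\infty([0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $[0,1/2]$, and fix an integer $m\ge q$.
The function $\psi(x,t):=\eta(t)\zeta(x)$ satisfies
$$
(-\partial_t+L)\psi=-\eta'\zeta+\eta L\zeta\le CH.
$$
Since $0\le\psi\le1$ and $m-1\ge m/p$, \eqref{convex} and Young's inequality give
$$
u\,(-\partial_t+L)(\psi^m)\le Cu\psi^{m-1}H\le Cu\psi^{\frac mp}H\le u^p\psi^m+CH^q.
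$$
Take $\varphi=\psi^m$ in \eqref{weak}. The integral of $u^p\psi^m$ cancels,
and $\psi=1$ in $B_\sigma\times[0,1/2]$. Thus
\begin{equation}\label{key}
\mu(B_\sigma)\le C\Bigl(\log\frac R\sigma\Bigr)^{-q}\int_{B_{2R}}(\sigma+|x|)^{-\theta q}\,dx.
\end{equation}
The choice $R=e\sigma$ gives \eqref{N1}.
If $p=p_*$, choose $R=1+e\sigma$. Then $\log(R/\sigma)=\ell(\sigma)$ and $\theta q=N$, so
$$
\mu(B_\sigma)\le C\ell(\sigma)^{-q}\int_0^8\frac{dr}{\sigma+r}\le C\ell(\sigma)^{1-q}.
$$
This is \eqref{N2}. $\Box$
\medskip

Since $\ell'(r)=-1/(r(1+er))$, we have the following identity, which is used again in Section~4:
\begin{equation}\label{prim}
\int_0^\rho\frac{\ell(r)^{-q}}{r(1+er)}\,dr=\frac{\ell(\rho)^{1-q}}{q-1},\qquad\rho>0.
\end{equation}

\noindent{\bf Proof of Corollary~\ref{Cor}.}
(1) The integral of $F$ over $B_\sigma$ equals $c\sigma^{N-\theta q}$ if $p>p_*$.
By \eqref{prim}, it is at least $c\ell(\sigma)^{1-q}$ if $p=p_*$.
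For large $\Gamma$, this contradicts Theorem~\ref{T1} as $\sigma\to0$.

(2) A global solution allows every $T$ in Theorem~\ref{T1}.
We get $\mu\equiv0$ by letting $\sigma\to\infty$ in \eqref{N1} if $p<p_*$,
and by letting $T\to\infty$ in \eqref{N2} if $p=p_*$.
If $p>p_*$, the hypothesis gives $\mu(B_\sigma)\ge c\Gamma\sigma^{N-\theta q}$ for large $\sigma$,
which contradicts \eqref{N1} for large $\Gamma$.

(3) If $p\ge p_*$, letting $\sigma\to0$ in Theorem~\ref{T1} shows that $\mu$ has no atoms.
If $p<p_*$, then Theorem~\ref{T2}, proved below, applies with small $\sigma$. $\Box$

\section{Proofs of Theorems~\ref{T2} and \ref{T3}}
\subsection{Preliminaries}
Let $G(\cdot,t)$ be the heat kernel of $L$, whose Fourier transform is $e^{-t|\xi|^\theta}$.
It is radial, has integral $1$, and satisfies
\begin{equation}\label{G}
G(x,t)=t^{-\frac N\theta}G(t^{-\frac1\theta}x,1),\qquad
0\le G(x,t)\le C\min\bigl\{t^{-\frac N\theta},\,t|x|^{-N-\theta}\bigr\}
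\end{equation}
(see \cite{BG} for $\theta<2$; for $\theta=2$ it is the Gaussian). For $0<T\le\infty$ set
$$
K_T(x):=\int_0^TG(x,t)\,dt,\qquad\mbox{so that}\quad K_T*1=T.
$$
For $1\le r<\infty$ let $\|\nu\|_{r,\ul}:=\sup_z\|\nu\|_{L^r(B(z,1))}$.
When $r=1$ we allow $\nu$ to be a nonnegative measure, and then $\|\nu\|_{1,\ul}=\sup_z\nu(B(z,1))$.
Covering $\R^N$ by unit balls centered on a lattice, we get
\begin{equation}\label{tail}
\int_{\R^N}(1+|x-y|)^{-N-\theta}\,d\nu(y)\le C\|\nu\|_{1,\ul},\qquad x\in\R^N.
\end{equation}
All three existence theorems rest on the following form of monotone iteration.
\begin{lemma}\label{Lsuper}
Let $0<T\le\infty$. Suppose that a measurable function $w=w(x)\ge0$ satisfies $\|w\|_{1,\ul}<\infty$ and
\begin{equation}\label{super}
K_T*(\mu+w^p)\le w\quad\mbox{a.e. in }\R^N.
\end{equation}
Then \eqref{P} has a solution in $\R^N\times[0,T)$.
\end{lemma}
{\bf Proof.}
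For $v\ge0$ and $0<t<T$ set
$$
\Phi[v](x,t):=\int_0^t\!\!\int_{\R^N}G(x-y,t-s)\,[d\mu(y)+v(y,s)^p\,dy]\,ds.
$$
The map $\Phi$ is monotone, and $\Phi[w]\le K_T*(\mu+w^p)\le w$.
So the iterates $\Phi^k[0]$ increase to a function $u\le w$,
and $u=\Phi[u]$ by monotone convergence.

Let $\varphi\in C_0^\infty(\R^N\times[0,T))$ and $g:=(-\partial_t+L)\varphi$.
Taking Fourier transforms in space shows that
$\partial_t[G(t-s)*\varphi(t)]=-G(t-s)*g(t)$ for $t>s$. Hence
$$
\varphi(y,s)=\int_s^T\!\!\int_{\R^N}G(x-y,t-s)g(x,t)\,dx\,dt.
$$
The function $g$ vanishes outside a bounded time interval,
and $|g|\le C_\varphi(1+|x|)^{-N-\theta}$ as in \eqref{decay}.
By $u\le w$ and \eqref{tail}, the product $\Phi[u]\,|g|=u|g|$ is integrable.
We may therefore multiply $u=\Phi[u]$ by $g$, integrate, and apply Fubini's theorem.
This gives \eqref{weak}, with absolutely convergent integrals. $\Box$

\subsection{Proofs of Theorems~\ref{T2} and \ref{T3}}
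We treat the two theorems together, taking $r=1$ in Theorem~\ref{T2}.
In both cases $r\ge1$ and $r>N/(\theta q)$.
The next estimate is a time-integrated form of the usual smoothing estimate in uniformly local spaces \cite{MT}.
\begin{lemma}\label{LYoung}
There is $A=A(N,\theta,p,r)>0$ such that $\|K_1*\nu\|_{pr,\ul}\le A\|\nu\|_{r,\ul}$ for all $\nu\ge0$.
\end{lemma}
{\bf Proof.}
Define $b\in(1,\infty)$ by $1/b=1-1/(qr)$, so that $1+1/(pr)=1/b+1/r$. By \eqref{G},
$$
\|K_1\|_{L^b}\le\int_0^1\|G(t)\|_{L^\infty}^{1-\frac1b}\,dt
\le C\int_0^1t^{-\frac N{\theta qr}}\,dt<\infty.
$$
Fix $z$ and split $\nu=\nu_1+\nu_2$, where $\nu_1$ is the restriction of $\nu$ to $B(z,2)$.
Young's convolution inequality gives $\|K_1*\nu_1\|_{L^{pr}}\le C\|\nu\|_{r,\ul}$.
Since $K_1(x)\le C|x|^{-N-\theta}$, \eqref{tail} gives
$K_1*\nu_2\le C\|\nu\|_{1,\ul}\le C\|\nu\|_{r,\ul}$ in $B(z,1)$. $\Box$
\medskip

\noindent{\bf Proofs of Theorems~\ref{T2} and \ref{T3}.}
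By \eqref{scale} we may take $\sigma=1$, so that $\|\mu\|_{r,\ul}\le\gamma$.
Choose $\gamma>0$ with $(2A\gamma)^p\le\gamma$, and set $w_0:=0$ and $w_{k+1}:=K_1*(\mu+w_k^p)$.
This sequence is nondecreasing. By Lemma~\ref{LYoung} and induction,
$$
\|w_{k+1}\|_{pr,\ul}\le A\bigl(\gamma+\|w_k\|_{pr,\ul}^p\bigr)\le2A\gamma.
$$
By monotone convergence, the limit $w$ satisfies $\|w\|_{pr,\ul}\le2A\gamma$ and $w=K_1*(\mu+w^p)$.
Lemma~\ref{Lsuper} with $T=1$ completes the proof. $\Box$

\section{Proof of Theorem~\ref{T4}}
Let $p\ge p_*$, so that $\theta<N$. By \eqref{G} and radial symmetry, $K_\infty(x)=c|x|^{\theta-N}$. Consequently
\begin{equation}\label{Riesz}
K_\infty*|\cdot|^{-a}=C_a|\cdot|^{\theta-a}\qquad\mbox{for }\theta<a<N,
\end{equation}
because the integral converges for $x\ne0$, is radial, and is homogeneous of degree $\theta-a$. Set
$$
f:=
\begin{cases}
F & \mbox{if } p>p_*,\\
F\chi_{B_1} & \mbox{if } p=p_*,
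\end{cases}
\qquad\qquad h:=K_\infty*f.
$$
In both cases $F\le f+1$ and $\|f\|_{1,\ul}<\infty$.
\begin{lemma}\label{Lh}
There is $M=M(N,\theta,p)>0$ such that, in $\R^N\setminus\{0\}$,
$$
h^p\le Mf\quad\mbox{if } p>p_*,\qquad h^p\le M(f+1)\quad\mbox{if } p=p_*.
$$
In particular, $\|h\|_{1,\ul}<\infty$.
\end{lemma}
{\bf Proof.}
Note that $(q-1)p=q$. If $p>p_*$, then \eqref{Riesz} with $a=\theta q$ gives
$h^p=C|x|^{-\theta(q-1)p}=Cf$.

Let $p=p_*$, $x\ne0$ and $\rho:=|x|/2$. We split the integral defining $h(x)$ at $|y|=\rho$.
For $|y|<\rho$ we have $K_\infty(x-y)\le C\rho^{\theta-N}$.
Since $\chi_{(0,1)}(r)\le4/(1+er)$, \eqref{prim} gives
$$
\int_{B_\rho}f\,dy\le C\ell(\rho)^{1-q}.
$$
For $|y|\ge\rho$, put $a:=(N+\theta)/2$. Since $\ell\ge1$,
$$
\ell(\rho)\le\ell(|y|)+\log\frac{|y|}\rho
\le C\ell(|y|)\Bigl(\frac{|y|}\rho\Bigr)^{\frac{N-a}q},
$$
and so $f(y)\le C\ell(\rho)^{-q}\rho^{a-N}|y|^{-a}$.
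By \eqref{Riesz}, this region contributes at most $C\rho^{\theta-N}\ell(\rho)^{-q}$ to $h(x)$.
Adding the two parts and using $\ell(\rho)\ge\ell(|x|)\ge1$, we obtain
\begin{equation}\label{hbound}
h(x)\le C|x|^{\theta-N}\ell(|x|)^{1-q}.
\end{equation}
As $(N-\theta)p=N$ and $(q-1)p=q$, this says that $h^p\le CF\le C(f+1)$. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T4}.}
Choose $\gamma>0$ with $(4\gamma)^pM\le\gamma$, and let $\mu\le\gamma F+C_0$.
Set $w:=2\gamma h+1$. By Lemma~\ref{Lh},
$$
w^p\le(4\gamma)^ph^p+2^p\le\gamma(f+1)+2^p.
$$
Hence $\mu+w^p\le2\gamma f+C_1$, where $C_1:=C_0+2\gamma+2^p$. For $T:=1/C_1$ we get
$$
K_T*(\mu+w^p)\le2\gamma h+C_1T=w,
$$
and Lemma~\ref{Lsuper} gives a solution in $\R^N\times[0,T)$.

If $p>p_*$ and $C_0=0$, take $w:=2\gamma h$ instead.
Then $\mu+w^p\le2\gamma f$, so $K_\infty*(\mu+w^p)\le w$,
and Lemma~\ref{Lsuper} applies with $T=\infty$. $\Box$

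\begin{thebibliography}{99}
\bibitem{AH}
D.~R.~Adams and L.~I.~Hedberg,
{\it Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{A}
P.~Aviles,
Local behavior of solutions of some elliptic equations,
Comm. Math. Phys. {\bf 108} (1987), 177--192.

\bibitem{BLZ}
C.~Bandle, H.~A.~Levine and Q.~S.~Zhang,
Critical exponents of Fujita type for inhomogeneous parabolic equations and systems,
J. Math. Anal. Appl. {\bf 251} (2000), 624--648.

\bibitem{BP}
P.~Baras and M.~Pierre,
Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2} (1985), 185--212.

\bibitem{BG}
R.~M.~Blumenthal and R.~K.~Getoor,
Some theorems on stable processes,
Trans. Amer. Math. Soc. {\bf 95} (1960), 263--273.

\bibitem{BC}
H.~Brezis and X.~Cabr\'e,
Some simple nonlinear PDE's without solutions,
Boll. Unione Mat. Ital. (8) {\bf 1-B} (1998), 223--262.

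\bibitem{CC}
A.~C\'ordoba and D.~C\'ordoba,
A maximum principle applied to quasi-geostrophic equations,
Comm. Math. Phys. {\bf 249} (2004), 511--528.

\bibitem{DPV}
E.~Di~Nezza, G.~Palatucci and E.~Valdinoci,
Hitchhiker's guide to the fractional Sobolev spaces,
Bull. Sci. Math. {\bf 136} (2012), 521--573.

\bibitem{H}
K.~Hisa,
Necessary conditions for the solvability of fractional semilinear heat equations in the very weak framework,
arXiv:2409.18688.

\bibitem{HIT}
K.~Hisa, K.~Ishige and J.~Takahashi,
Existence of solutions for an inhomogeneous fractional semilinear heat equation,
Nonlinear Anal. {\bf 199} (2020), 111920; arXiv:1910.12013.

\bibitem{IS}
M.~Ikeda and M.~Sobajima,
Sharp upper bound for lifespan of solutions to some critical semilinear parabolic,
dispersive and hyperbolic equations via a test function method,
Nonlinear Anal. {\bf 182} (2019), 57--74.

\bibitem{IKT}
K.~Ishige, T.~Kawakami and R.~Takada,
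Existence of solutions to the fractional semilinear heat equation with a singular inhomogeneous term,
preprint (cited from memory, for context only).

\bibitem{Ju}
N.~Ju,
The maximum principle and the global attractor for the dissipative 2D quasi-geostrophic equations,
Comm. Math. Phys. {\bf 255} (2005), 161--181.

\bibitem{KV}
N.~J.~Kalton and I.~E.~Verbitsky,
Nonlinear equations and weighted norm inequalities,
Trans. Amer. Math. Soc. {\bf 351} (1999), 3441--3497.

\bibitem{KK}
A.~G.~Kartsatos and V.~V.~Kurta,
On blow-up results for solutions of inhomogeneous evolution equations and inequalities,
J. Math. Anal. Appl. {\bf 290} (2004), 76--85.

\bibitem{KM}
V.~Kumar and M.~Majdoub,
Fujita exponents beyond integrable forcing,
arXiv:2606.31643.

\bibitem{MT}
Y.~Maekawa and Y.~Terasawa,
The Navier--Stokes equations with initial data in uniformly local $L^p$ spaces,
Differential Integral Equations {\bf 19} (2006), 369--400.

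\bibitem{MP}
E.~Mitidieri and S.~I.~Pohozaev,
A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities,
Proc. Steklov Inst. Math. {\bf 234} (2001), 1--362.

\bibitem{O}
Y.~Oka,
Solvability of inhomogeneous fractional semilinear heat equations in Lorentz--Morrey spaces,
arXiv:2509.16809.

\bibitem{WX}
Y.~Wang and J.~Xiao,
A constructive approach to positive solutions of $\Delta_pu+f(u,\nabla u)\le0$ on Riemannian manifolds,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 1497--1507.

\bibitem{Z}
Q.~S.~Zhang,
A new critical phenomenon for semilinear parabolic problems,
J. Math. Anal. Appl. {\bf 219} (1998), 125--139.
\end{thebibliography}
\end{document}
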